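# A short proof of the Ibukiyama–Clerc theorem on symmetry breaking differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clerc, extending work of Ibukiyama, showed that homogeneous pluriharmonic polynomials on a representation of a Euclidean Jordan algebra give symmetry breaking differential operators on the associated tube domain. His proof rests on a Fourier transform formula of Hecke type. We give a proof without integrals. Covariance is checked at one boundary point, the origin, where it follows by differentiating a Gaussian twice. The same argument proves the converse and removes the integrality assumption on the weight.

## 1. Introduction

Let $T$ be the tube over a symmetric cone and $T'=T_1\times\dots\times T_k$ a block diagonal subdomain. The problem is to find constant coefficient operators $D$ such that $F\mapsto (DF)|_{T'}$ intertwines scalar holomorphic representations.

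### Known results

- Ibukiyama [I] characterized these operators by pluriharmonic polynomials when $T$ is the Siegel upper half space.
- Clerc [C, Theorem 5.1] extended the scalar construction to all simple Euclidean Jordan algebras with a regular representation. He checks covariance on generators of the group and treats the inversion $z\mapsto -z^{-1}$ by a generalized Hecke formula. This is the only proof we know in this generality.
- For symplectic and unitary groups, Ban [B] (for operators of Rankin–Cohen type) and Takeda [T1, T2] (for block diagonals) gave proofs using the Weil representation and Howe duality [KV].
- The F-method of Kobayashi and Pevzner [KP] characterizes the symbols of symmetry breaking operators by differential equations. It uses duality with generalized Verma modules and an algebraic Fourier transform. On tube domains the equations involve Bessel operators; see [FK, §XV.2] and [HKM].

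### What is new

We prove Clerc's theorem in full, using calculus and textbook facts about Jordan algebras. No result of [C] is used. The heart of the proof is one line, equation (8) below, which says that derivatives in two separate sets of variables commute.

Every step is an equivalence, so we also obtain the converse. The weight need not be an integer. Neither addition is part of [C, Theorem 5.1], though for the Siegel space the converse is due to Ibukiyama.

Two ideas are borrowed. Testing infinitesimal covariance at a single point is the principle behind the Verma module approach [KP]. Gaussians are the test functions of [C], and identity (3) below is the infinitesimal form of the classical action of the Weil representation on them. Our observation is that, when these ideas are combined at the origin, the machinery attached to each becomes unnecessary. Section 4 makes the comparison precise.

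## 2. Setting and statement

### 2.1 Standard facts

Let $J$ be a Euclidean Jordan algebra of rank $r$, with unit $e$, symmetric cone $\Omega$ and inner product $(x,y)=\operatorname{tr}(xy)$. Put
$$M_xy=xy,\qquad P(z)v=2z(zv)-z^2v .$$
Polynomial maps and bilinear forms are extended holomorphically to the complexification $\mathbb J$. We write $\partial_w$ for the derivative in the direction $w$.

Let $T=J+i\Omega$. Let $G$ and $L$ be the identity components of the biholomorphism group of $T$ and of the structure group of $J$. Besides the spectral and Peirce decompositions, we use three facts from [FK].

**(A)** [FK, Ch. III, §VIII.2, §X.5] The Lie algebra $\mathfrak l$ of $L$ consists of the maps $A=M_x+\delta$, where $x\in J$ and $\delta$ is a derivation. Here $M_x$ is symmetric, $\delta$ is skew, and $x=Ae$. The Lie algebra of $G$ consists of the vector fields
$$X(z)=u+Az+P(z)v,\qquad u,v\in J,\quad A\in\mathfrak l. \tag{1}$$

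**(B)** [FK, Chs. VIII, X] For $g\in G$ and $z\in T$, the differential $dg_z$ multiplies the polynomial $\det$ by a nonzero scalar $\kappa_g(z)$. Thus
$$\kappa_g(z)=\det\big(\partial_eg(z)\big),\qquad \kappa_{g\tilde g}=(\kappa_g\circ\tilde g)\,\kappa_{\tilde g}.$$
This fact is needed only to define the representations.

**(C)** [FK, Proposition III.4.1] If $J$ is simple, every symmetric bilinear form $b$ satisfying $b(xy,w)=b(x,yw)$ is a multiple of $\operatorname{tr}(xy)$.

### 2.2 The subgroup

From now on $J$ is simple. Let $\mathbf c=(c_1,\dots,c_k)$ be orthogonal idempotents with sum $e$. Put
$$J_j=\{x\in J: c_jx=x\},\qquad J'=J_1\oplus\dots\oplus J_k .$$
The subalgebra $J'$ is the direct product of the $J_j$. An index $j$ marks a component in $J_j$ or an object attached to $J_j$. Jordan frames of the $J_j$ together form a Jordan frame of $J$. Hence
$$T':=T\cap\mathbb J'=T_1\times\dots\times T_k,\qquad \det z=\prod_j{\det}_jz_j\quad(z\in\mathbb J').$$

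Let $G'$ and $L'$ be the identity components of the stabilizers of $T'$ in $G$ and of $J'$ in $L$. These are the groups $G(\mathbf c)$ and $L(\mathbf c)$ of [C]. The Lie algebra of $L'$ is $\mathfrak l'=\{A\in\mathfrak l: AJ'\subset J'\}$.

**Lemma.** *The Lie algebra $\mathfrak g'$ of $G'$ consists of the fields (1) with $u,v\in J'$ and $A\in\mathfrak l'$. Every $g\in G'$ acts on $T'$ as a tuple $(g_1,\dots,g_k)$ with $g_j\in G_j$. Likewise, every $\ell\in L'$ acts on $J'$ as a tuple of elements $\ell_j\in L_j$.*

*Proof.* A field (1) lies in $\mathfrak g'$ exactly when it is tangent to $T'$, that is, when $X(\mathbb J')\subset\mathbb J'$. This is a condition on each homogeneous part of $X$ separately. Since $P(e)v=v$ and $J'$ is a subalgebra, the first claim follows.

Let $A=M_x+\delta\in\mathfrak l'$. Then $x=Ae\in J'$, so $\delta$ preserves $J'$. From $c_j^2=c_j$ we get $\delta c_j=2c_j\,\delta c_j$. On $J'$ the map $M_{c_j}$ is a projection, so it has no eigenvalue $\frac12$, and $\delta c_j=0$. Thus $\delta$ commutes with $M_{c_j}$ and restricts to a derivation of $J_j$.

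Consequently each $X\in\mathfrak g'$ equals $\sum_jX_j(z_j)$ on $\mathbb J'$, with $X_j$ of the form (1) for $J_j$. The remaining claims follow because connected Lie groups are generated by their one-parameter subgroups. ∎

In particular, $\kappa_g(z)=\prod_j\kappa_{g_j}(z_j)$ for $g\in G'$ and $z\in T'$.

### 2.3 The theorem

A *representation* of $J$ on a Euclidean space $E$ is a linear map $\Phi$ from $J$ to the symmetric operators on $E$ such that
$$\Phi(e)=\mathrm{id},\qquad 2\Phi(xy)=\Phi(x)\Phi(y)+\Phi(y)\Phi(x).$$
Its quadratic map $Q:E\to J$ is defined by $(x,Q(\xi))=\langle\Phi(x)\xi,\xi\rangle$. The representation is *regular* if $Q(E)\supset\Omega$.

A polynomial $h$ on $E$ is *$\mathbf c$-pluriharmonic* if $h\circ\Phi(x)$ is harmonic for every $x\in J'$. A polynomial $q$ on $J$ is *$\mathbf c$-homogeneous of multidegree* $\mathbf p=(p_1,\dots,p_k)$ if
$$q(\ell y)=\prod_j\chi_j(\ell_j)^{p_j}\;q(y)\qquad(\ell\in L',\ y\in J),$$
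where $\chi_j(\ell_j)=\det_j(\ell_jc_j)>0$. The constant coefficient operator $D_q$ is defined by $D_qe^{(z,y)}=q(y)e^{(z,y)}$.

For real numbers $m,p_1,\dots,p_k$, define operators on holomorphic functions by
$$U_gF=\kappa_g^{m/2}\,(F\circ g)\quad\text{on }\mathcal O(T),\qquad 
V_gf=\prod_j\kappa_{g_j}^{(m+2p_j)/2}\,(f\circ g)\quad\text{on }\mathcal O(T').$$
Here $g$ runs over the universal cover of $G'$, and the powers are defined by continuity from the value $1$ at the identity. By (B), $U$ and $V$ are right actions. Write $\operatorname{res}$ for restriction from $T$ to $T'$.

**Theorem.** *Let $(E,\Phi)$ be a regular representation of $J$, and define $m$ by $\dim E=2rm$. For a polynomial $q$ on $J$ and $\mathbf p\in\mathbb R^k$, the following are equivalent.*

*(a) $q$ is $\mathbf c$-homogeneous of multidegree $\mathbf p$, and $q\circ Q$ is $\mathbf c$-pluriharmonic.*

*(b) $\operatorname{res}\circ D_q\circ U_g=V_g\circ\operatorname{res}\circ D_q$ for all $g$.*

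**Clerc's formulation.** Let $m$ and the $p_j$ be integers. Clerc uses the double cover of $G'$ formed by the pairs $\gamma=(g,\psi)$, where $\psi$ is holomorphic and $\psi^2=\kappa_g$. His representation is $\pi_m(\gamma^{-1})F=\psi^m\,(F\circ g)$. The element $\gamma$ restricts to pairs $\gamma_j=(g_j,\psi_j)$ with $\psi=\prod_j\psi_j$ on $T'$. Now
$$\prod_j\psi_j^{m+2p_j}=\psi^m\prod_j\kappa_{g_j}^{p_j}.$$
So the operators $\pi_m(\gamma^{-1})$ and $\bigotimes_j\pi^{(j)}_{m+2p_j}(\gamma_j^{-1})$ equal $\pm U_g$ and $\pm V_g$, with the same sign. Replacing $\gamma$ by its inverse, (b) gives
$$\operatorname{res}\circ D_q\circ\pi_m(\gamma)=\Big(\bigotimes_j\pi^{(j)}_{m+2p_j}(\gamma_j)\Big)\circ\operatorname{res}\circ D_q$$
on the whole double cover, whether or not it is connected. Thus (a)⇒(b) contains [C, Theorem 5.1].

## 3. Proof

Write $D=D_q$ and $h=q\circ Q$. For $x\in\mathbb J'$ put $\lambda(x)=\sum_jp_j\operatorname{tr}x_j$.

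### Step 1. Differentiate a Gaussian twice

The map $\Phi$ satisfies
$$\Phi(z)\Phi(v)\Phi(z)=\Phi\big(P(z)v\big),\qquad \operatorname{Tr}\big(\Phi(z)\Phi(v)\big)=2m\,(z,v). \tag{2}$$
The first identity follows by expanding $\Phi(2z(zv)-z^2v)$. In the second, the left side satisfies the hypothesis of (C) by cyclicity of the trace, and $z=v=e$ determines the constant.

Define the Gaussian and, for $v\in J$, a second order operator in the variable $\xi\in E$:
$$F_\xi(z)=e^{(z,Q(\xi))}=e^{\langle\Phi(z)\xi,\xi\rangle},\qquad \Delta_v=\operatorname{div}\big(\Phi(v)\nabla_\xi\big).$$
Since $\nabla_\xi F_\xi(z)=2F_\xi(z)\,\Phi(z)\xi$, we have
$$\Delta_vF_\xi(z)=\Big(4\langle\Phi(z)\Phi(v)\Phi(z)\xi,\xi\rangle+2\operatorname{Tr}\big(\Phi(v)\Phi(z)\big)\Big)F_\xi(z).$$
By (2), this says
$$\Delta_vF_\xi(z)=4\big(\partial_{P(z)v}+m\,(z,v)\big)F_\xi(z). \tag{3}$$
The left side differentiates in $\xi$ and the right side in $z$.

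### Step 2. Put (a) and (b) in differential form

The character $\prod_j\chi_j^{p_j}$ of $L'$ has differential $A\mapsto\lambda(Ae)$. As $L'$ is connected, homogeneity of $q$ is equivalent to
$$\partial_{Ay}\,q(y)=\lambda(Ae)\,q(y)\qquad(A\in\mathfrak l',\ y\in J). \tag{4}$$

By the chain rule, the Laplacian of $h\circ\Phi(x)$ is $(\Delta_{x^2}h)\circ\Phi(x)$. For $x\in J'$ near $e$ the operator $\Phi(x)$ is invertible. The squares of such $x$ span $J'$, because $(e+tv)^2-(e-tv)^2=4tv$. So pluriharmonicity of $h$ is equivalent to
$$\Delta_vh=0\qquad(v\in J'). \tag{5}$$

Now let $X\in\mathfrak g'$ have flow $g_t$. We have $\partial_eg_t=e+t\,\partial_eX+O(t^2)$ and $\det(e+tx)=1+t\operatorname{tr}x+O(t^2)$. Hence the derivatives of $U_{g_t}$ and $V_{g_t}$ at $t=0$ are
$$\rho_X=\partial_{X(z)}+\tfrac m2\operatorname{tr}(\partial_eX)\quad\text{on }T,\qquad \rho'_X=\rho_X+\lambda(\partial_eX)\quad\text{on }T'.$$
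The second expression makes sense because $X$ is tangent to $T'$. By the chain rule, at each point of $T'$,
$$\frac{d}{dt}\,V_{g_{-t}}\operatorname{res}D\,U_{g_t}F
=V_{g_{-t}}\big(\operatorname{res}D\rho_X-\rho'_X\operatorname{res}D\big)U_{g_t}F .$$
So (b) holds along $g_t$ exactly when the operator in parentheses vanishes. One-parameter subgroups generate the group. Therefore (b) is equivalent to
$$(D\rho_XF-\rho_XDF)(a)=\lambda\big(\partial_eX(a)\big)\,DF(a) \tag{6}$$
for all $X\in\mathfrak g'$, $a\in T'$ and $F\in\mathcal O(T)$.

### Step 3. Move to the origin

The difference of the two sides of (6) is a finite sum $\sum_\alpha b_\alpha(a)\,\partial^\alpha F(a)$, where the $b_\alpha$ are polynomials on $\mathbb J'$. It vanishes for all $F$ exactly when every $b_\alpha(a)$ vanishes. A polynomial on $\mathbb J'$ vanishes on $T'$ if and only if it vanishes on $J'$. So in (6) we may take $a\in J'$ and $F$ entire.

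For $a\in J'$, equation (6) for $(X,F,a)$ is the same as equation (6) for $(X(\cdot+a),\,F(\cdot+a),\,0)$. The field $X(\cdot+a)$ lies in $\mathfrak g'$, since $G'$ contains the translation by $a$. Hence (b) is equivalent to
$$(D\rho_XF-\rho_XDF)(0)=\lambda\big(\partial_eX(0)\big)\,DF(0)\qquad(X\in\mathfrak g',\ F\text{ entire}). \tag{7}$$

For fixed $X$, the difference of the two sides of (7) is $D_sF(0)$ for some polynomial $s$. Its value on $F(z)=e^{(z,y)}$ is $s(y)$, so it suffices to test (7) on these exponentials. Since $Q(E)$ contains the open set $\Omega$, it even suffices to test it on the $F_\xi$.

### Step 4. Check the three degrees

Equation (7) is linear in $X$. By the Lemma there are three cases.

**Constant fields, $X=u\in J'$.** Here $\rho_X=\partial_u$ commutes with $D$, and $\partial_eX=0$. Both sides of (7) vanish.

**Linear fields, $X=Az$ with $A\in\mathfrak l'$.** Here $\rho_X$ is $\partial_{Az}$ plus a constant. The constant cancels in (7), and $\partial_{Az}DF$ vanishes at $0$. For $F(z)=e^{(z,y)}$ we have
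$$\partial_{Az}F(z)=\frac{d}{dt}\Big|_{t=0}e^{(z,\;y+tA^{\top}y)}.$$
So (7) reads $\partial_{A^{\top}y}\,q(y)=\lambda(Ae)\,q(y)$. By (A), $A^{\top}=2M_{Ae}-A$. Thus transposition preserves $\mathfrak l'$, and $A^{\top}e=Ae$. Hence (7) for all linear fields is equivalent to (4).

**Quadratic fields, $X=P(z)v$ with $v\in J'$.** Here $\partial_eX=2zv$, so $\rho_X=\partial_{P(z)v}+m\,(z,v)$ is the operator appearing in (3). Both $X$ and $\partial_eX$ vanish at $0$, so (7) reads $(D\rho_XF)(0)=0$.

The operator $D$ differentiates in $z$ and $\Delta_v$ differentiates in $\xi$, so they commute. Also $DF_\xi(0)=q(Q(\xi))=h(\xi)$. Therefore (3) gives
$$\boxed{\;4\,(D\rho_XF_\xi)(0)=(D\Delta_vF_\xi)(0)=\Delta_v\big(DF_\xi(0)\big)=\Delta_vh(\xi).\;} \tag{8}$$
Hence (7) for all quadratic fields is equivalent to (5).

So (b) is equivalent to (4) and (5) together, and these are equivalent to (a). ∎

**A check on the constants.** Let $J=\mathrm{Sym}(2,\mathbb R)$, with $J'$ the diagonal matrices. Let $E$ be the space of real $2\times d$ matrices, $d\ge2$, so that $m=d/2$ and $Q(\xi)=\xi\xi^{\top}$. Take $q=d\,y_{12}^2-y_{11}y_{22}$, of multidegree $(1,1)$. Then $h=d\langle\xi_1,\xi_2\rangle^2-|\xi_1|^2|\xi_2|^2$ is harmonic in each row $\xi_i$, and $D=\frac m2\partial_{12}^2-\partial_{11}\partial_{22}$. For $X=P(z)c_1$,
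$$\rho_X=z_{11}^2\partial_{11}+z_{11}z_{12}\partial_{12}+z_{12}^2\partial_{22}+mz_{11}.$$
Directly, $(D\rho_XF)(0)=m\,\partial_{22}F(0)-m\,\partial_{22}F(0)=0$, in agreement with (8).

## 4. Comparison with earlier proofs

The table lists the ingredients of Clerc's proof and what replaces each of them.

| In [C] | Here |
|---|---|
| Structure of $L(\mathbf c)$ and $G(\mathbf c)$, and generation of the double cover by translations, linear maps and the inversion (§§1, 4) | The Lemma and connectedness |
| Simplicity of the $J_j$, the splitting $E=\bigoplus E_j$, and the quadratic maps, dimensions and regularity of the $E_j$ (§§1.4, 2.2) | Not needed |
| Transfer of homogeneity from $q$ to $q\circ Q$ (§2.2) | Not needed |
| Hecke's formula, its pluriharmonic extension, and its analytic continuation to the tube (§3.1) | Two differentiations, giving (3) |
| The inversion, treated by differentiation under an integral, Fubini's theorem and $k+1$ uses of the Hecke formula (§5.2) | Line (8) |

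The saving comes from the choice of point. Clerc's computation for the inversion takes place inside the tube and needs homogeneity and pluriharmonicity together. At the origin the hypotheses separate: constant coefficients, homogeneity and pluriharmonicity account for the fields of degree $0$, $1$ and $2$ respectively.

The proofs in [B, T1, T2] apply to particular dual pairs and rely on the decomposition of the Weil representation. The proof above decomposes no representation and distinguishes no types of Jordan algebra. In particular it covers the Clifford modules of [C, §6].

One could also derive the theorem from the F-method. That route would require the duality theorem of [KP], the Fourier transform of the Lie algebra action in terms of Bessel operators, and the computation of how those operators pull back under $Q$. Here the translation argument of Step 3 replaces the first. Testing directly on $F_\xi$ avoids the other two, since the second order system on $J$ is never formed.
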